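\documentclass[parskip=half]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\renewcommand{\d}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\mc}[1]{\mathcal{#1}}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Span}{span}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{mydef}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{Recognizing the $c$-map from a single Killing field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that one Killing field suffices to detect special K\"ahler geometry in a complete quaternionic K\"ahler manifold of negative scalar curvature and dimension at least eight. If the moment map $\mu$ of a Killing field $Z$ has no zeros then, in a standard normalization, $\abs Z^2\leq 4\abs\mu^2$. If moreover $\inf\abs Z^2/\abs\mu^2>2$, the manifold is covered by a $c$-map space. A local version of this gap theorem shows that every end of finite volume produced by the HK/QK correspondence is asymptotically of $c$-map type. We also classify the complete manifolds on which $\abs Z$ is a function of $\abs\mu$. This characterizes the one-loop deformed $c$-map intrinsically, and determines the structure of all complete quaternionic K\"ahler manifolds of negative scalar curvature with a cohomogeneity one action preserving a Killing field.
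\end{abstract}

\tableofcontents

\section{Introduction}

The supergravity $c$-map, which originates in string theory, turns a projective special K\"ahler (PSK) manifold into a quaternionic K\"ahler manifold of negative scalar curvature \cite{FS}. Its one-loop deformation \cite{RSV} depends on a parameter $c$. Both are instances of the HK/QK correspondence, which trades a hyper-K\"ahler manifold with a rotating circle action for a quaternionic K\"ahler manifold with a Killing field \cite{Hay,ACM,ACDM,MS}. They are the main source of explicit complete examples \cite{CHM,CDS}.

Cort\'es, Saha and Thung \cite{CST} proved that the symmetries of the PSK manifold survive the deformation, and so obtained complete metrics of cohomogeneity one. These have quotients with an end of finite volume \cite{CRT}, see also \cite{Cor}. Such ends are studied with a view to the open problem of finding a complete quaternionic K\"ahler manifold of finite volume which is not locally symmetric.

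One would like to know whether the prominence of the $c$-map in these constructions is a matter of convenience or of necessity. The converse results we are aware of start from a large symmetry group. The physical derivation in \cite{RSV} and the four-dimensional classification in \cite{CM} assume a Heisenberg group, and \cite{Ale,dWVP,BL} assume a transitive group. In cohomogeneity one, Dancer and Swann \cite{DS} treated compact semi-simple groups. Here we assume a single Killing field $Z$. We denote its moment map by $\mu$, work in dimension $4n\geq8$, and normalize the scalar curvature to be $-8n(n+2)$.

Our first result is a gap theorem (Theorem~\ref{thm:gap}). On a complete manifold on which $\mu$ has no zeros we always have $\abs Z^2\leq4\abs\mu^2$, and
\begin{equation*}
\inf\frac{\abs Z^2}{\abs\mu^2}>2\quad\Longrightarrow\quad\text{the universal covering is an undeformed $c$-map space.}
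\end{equation*}
Thus an inequality for one Killing field produces a PSK manifold and a whole Heisenberg group of isometries. Both constants are sharp, and no curvature bound is assumed.

The second result concerns ends of finite volume (Theorem~\ref{thm:ends}). A metric obtained from the HK/QK correspondence satisfies $\mu\neq0$ and $\abs Z^2\neq2\abs\mu^2$. We prove that on any end of finite volume with these two properties, $\abs Z^2/\abs\mu^2$ tends to $4$, and that every smooth limit at infinity of its coverings is covered by an undeformed $c$-map space. In this sense the $c$-map is the universal model for the cusps which the correspondence can produce, whatever the initial hyper-K\"ahler manifold.

These two theorems are proved in Section~\ref{sec:gap}. They rest on our third result, obtained in Section~\ref{sec:iso}: the classification of complete manifolds on which $\abs Z$ is a function of $\abs\mu$ (Theorem~\ref{thm:class}). If such a Killing field has no zeros and $\abs Z^2\not\equiv2\abs\mu^2$, the universal covering is a $c$-map space with $c\geq0$. The remaining cases are explicit metrics built on hyper-K\"ahler geometry, on quaternionic K\"ahler manifolds, or on complex space forms. The hypothesis holds whenever $Z$ is preserved by a group acting with cohomogeneity one, which leads to a converse to the construction of \cite{CST} (Corollary~\ref{cor:cohom}). Section~\ref{sec:ex} contains examples. We do not settle the existence problem for finite volume, nor do we treat cohomogeneity one actions without an invariant Killing field.

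Our main tool is the trace of a Hessian over a single quaternionic line, in which the unknown part of the curvature cancels. Kong, Li and Zhou \cite{KLZ} used this cancellation for the distance function; we combine it with the method of gradient estimates of Cheng and Yau \cite{CY}. The special K\"ahler structure is extracted with the help of Lu's theorem \cite{Lu}. Our normal form extends the separable solutions of Tod's four-dimensional ansatz \cite{Tod}, and its derivation has a K\"ahler counterpart in \cite{DP}.

\section{Preliminaries}

\subsection{Killing fields and moment maps}

Throughout, $(M,g,Q)$ is a connected quaternionic K\"ahler manifold of dimension $4n\geq8$ and scalar curvature $-8n(n+2)$. For the following facts see \cite[Ch.~14]{Bes} and \cite[\S1]{CLST}. Let $(I_1,I_2,I_3)=(I,J,K)$ be a local quaternionic frame of $Q$, declared orthonormal. Set $I_0=\mathrm{id}$ and $\omega_a=g(I_a\cdot,\cdot)$. Then
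\begin{equation}\label{eq:conn}
\nabla I_1=\alpha_3\otimes I_2-\alpha_2\otimes I_3,\qquad \d\alpha_1+\alpha_2\wedge\alpha_3=2\omega_1,
\end{equation}
and cyclically. Conversely, suppose that one-forms $\alpha_a$ are given, and that the second equation defines the fundamental forms of an almost hyper-Hermitian structure. Then $\d\omega_1=\alpha_3\wedge\omega_2-\alpha_2\wedge\omega_3$ and cyclically. By Swann's criterion \cite{Swa}, the metric is then quaternionic K\"ahler, with connection forms $\alpha_a$.

The curvature tensor is the sum of that of $\HH H^n$ and a tensor of hyper-K\"ahler type. It is invariant under each $I_a$, and the $Q$-component of $R(X,Y)$ is $\sum_a\omega_a(X,Y)I_a$. For a unit vector $X$, let $Y_X$ be the orthogonal projection of $Y$ to $\HH X$. Then
\begin{equation}\label{eq:curv}
\sum_{a=0}^3g(R(I_aX,Y)Y,I_aX)=-2\abs Y^2-4\abs{Y_X}^2,
\end{equation}
since the hyper-K\"ahler part does not contribute to the sum. For a function $f$ we put
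\begin{equation*}
\Delta_Xf\coloneqq\sum_{a=0}^3\Hess f(I_aX,I_aX).
\end{equation*}

If $Z$ is a Killing field, then $\nabla Z=\mu+A$, where $\mu\in\Gamma(Q)$ is the \emph{moment map} and $A$ commutes with $Q$. The identity $\nabla_X\nabla Z=R(X,Z)$ gives
\begin{equation}\label{eq:mu}
\nabla_X\mu=-\sum_{a=1}^3g(I_aZ,X)I_a,\qquad \tfrac12\Hess\abs Z^2=(\nabla Z)^*\nabla Z-R(\cdot,Z)Z.
\end{equation}
The first equation determines $\mu$, because $Q$ has no local parallel sections. We write
\begin{equation*}
x\coloneqq\abs\mu,\qquad h\coloneqq\abs Z^2.
\end{equation*}
Where $x>0$, we choose the frame so that $\mu=xI$, and set $v=-IZ$ and $T=-IA$. The endomorphism $T$ is symmetric, commutes with $I$, and anticommutes with $J$ and $K$.

\begin{lem}\label{lem:basic}
Where $x>0$ we have $\nabla x=v$, $x\alpha_2=g(Jv,\cdot)$, $x\alpha_3=g(Kv,\cdot)$ and
\begin{gather}
\Hess x=x+T+\frac1x(Jv\otimes Jv+Kv\otimes Kv),\qquad\nabla h=2(x+T)v,\label{eq:hess}\\
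\Delta_Xx=4x+\frac2x\abs{Z_X}^2,\qquad\Delta_Xh=8x^2+8\abs{TX}^2+4h+8\abs{Z_X}^2.\label{eq:traces}
\end{gather}
In particular, $\Delta(1/x)=-4n/x$.
\end{lem}
\begin{proof}
The first three identities are the components of \eqref{eq:mu} for $\mu=xI$. Since $\nabla Z=I(x+T)$, differentiating $v=-IZ$ and $h$ gives \eqref{eq:hess}. The trace of $T$ over a quaternionic line vanishes, so \eqref{eq:traces} follows from \eqref{eq:curv}, \eqref{eq:mu} and \eqref{eq:hess}. Finally, $\Delta x=4nx+2h/x$ and $\abs{\nabla x}^2=h$.
\end{proof}

\subsection{Special K\"ahler geometry and the \texorpdfstring{$c$}{c}-map}\label{subsec:cmap}

Let $(E^*,\varpi)$ be a real symplectic vector space, and view $E$ as the space of constant one-forms on it. We give $E_\C$ the Hermitian form $\ip ab$ proportional to $i\varpi^{-1}(a,\bar b)$, normalized as follows: if $\varpi=\frac i2\sum\epsilon_j\varphi^j\wedge\bar\varphi^j$ with $\epsilon_j=\pm1$, then $\ip{\varphi^j}{\varphi^k}=\epsilon_j\delta^{jk}$. A holomorphic Lagrangian immersion into $E_\C$ along which this form is non-degenerate induces an affine special K\"ahler structure \cite{ACD}.

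\begin{thm}[\cite{Lu}]\label{thm:Lu}
A complete, positive definite affine special K\"ahler manifold is flat.
\end{thm}

For a Lagrangian immersion inducing such a metric, the normal bundle is negative definite. The Gauss equation then shows that the second fundamental form vanishes, so the tangent spaces are constant.

A simply connected PSK manifold $\bar M$ of complex dimension $n-1$ is given by a holomorphic immersion $\bar M\to\mathbb P(E_\C)$, $\dim E=2n$, with the following properties \cite{ACD}. The cone over it is Lagrangian, and each tangent space of the cone has an orthogonal basis $\sigma,\psi_1,\dots,\psi_{n-1}$, where $\sigma$ spans the tautological line, $\ip\sigma\sigma=-1$ and $\ip{\psi_j}{\psi_j}=1$. The metric $g_{\bar M}$ is the squared norm of the part of $\d\sigma$ orthogonal to $\sigma$.

Let $c\geq0$, and let $P\to\bar M\times E^*$ be a principal $\R$- or $S^1$-bundle with a connection form $\theta$ such that $\d\theta=\varpi+c\,\omega_{\bar M}$. A \emph{$c$-map space} is a manifold $\R_{>0}\times P$ with the metric
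\begin{equation}\label{eq:FS}
g^c=\frac{\rho+2c}{4\rho^2(\rho+c)}\d\rho^2+\frac{4(\rho+c)}{\rho^2(\rho+2c)}\theta^2+\frac{\rho+2c}{\rho^2}\abs\sigma^2+\frac1\rho\sum_j\abs{\psi_j}^2+\frac{\rho+c}\rho g_{\bar M}.
\end{equation}
It is \emph{undeformed} if $c=0$. This is the one-loop deformed Ferrara--Sabharwal metric \cite{ACDM} without coordinates. In the notation of \cite[\S2.2]{CST}, one has $4\theta=\d\tilde\phi+\sum(\zeta^I\d\tilde\zeta_I-\tilde\zeta_I\d\zeta^I)+c\,\d^c\mc K$ and $\abs\sigma^2=e^{\mc K}\abs{\sum(X^I\d\tilde\zeta_I+F_I\d\zeta^I)}^2$.

We will form quotients by means of Reinhart's theorem on regular foliations.

\begin{lem}[\cite{Rei}]\label{lem:quot}
Let $f$ be a smooth map of constant rank on a complete Riemannian manifold. Suppose that the metric is bundle-like for the foliation $\ker\d f$, that is, the transverse metric is invariant along the leaves. Then the leaf space is a complete Riemannian manifold, and the projection is a fiber bundle and a Riemannian submersion.
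\end{lem}

The foliation is regular here because $f$ is injective on small transversals.

\section{Killing fields with isoparametric moment map}\label{sec:iso}

\begin{mydef}
A non-zero Killing field is \emph{isoparametric} if $\d\abs Z^2\wedge\d\abs\mu^2=0$.
\end{mydef}

In this section $M$ is complete and $Z$ is isoparametric. Let $M^\circ$ be the set where $Z\neq0$ and $\mu\neq0$. It is connected and dense: the zero set of $Z$ has codimension at least two, and away from it the zero set of $\mu$ has codimension three by \eqref{eq:mu}.

\subsection{The normal form}

\begin{lem}\label{lem:ode}
There are $r\in\R$ and $c\in[0,\infty]$ such that $h=4xq(x)/q'(x)$ on $M^\circ$, where
\begin{equation*}
q=\ell_+\ell_-,\qquad\ell_+=x-r,\qquad\ell_-=\begin{cases}1+c(x-r)&\text{if }c<\infty,\\x-r&\text{if }c=\infty.\end{cases}
\end{equation*}
The flow of $\partial_x\coloneqq v/h$ identifies $M^\circ$ with $(x_0,\infty)\times P$, where $x_0=\max(0,r)$ and $P$ is a level set of $x$.
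\end{lem}
\begin{proof}
Locally on $M^\circ$ we have $h=h(x)$. By \eqref{eq:hess}, $Tv=(\frac12h'-x)v$, so $T$ preserves $H\coloneqq(\HH Z)^\perp$. Applying \eqref{eq:traces} to $v/\abs v$ and to a unit vector $X\in H$ gives
\begin{equation*}
hh''+h'\Big(4x+\frac{2h}x\Big)=8x^2+8\Big(\frac{h'}2-x\Big)^2+12h,\qquad 4xh'=8x^2+8\abs{TX}^2+4h.
\end{equation*}
With $h=4xy$ these become $yy''=(2y'-1)(y'-1)$ and $\abs{TX}^2=x^2(2y'-1)$. Define $q$ up to a constant factor by $y=q/q'$. Then they read
\begin{equation}\label{eq:T}
q'''=0,\qquad T^2|_H=x^2\,\frac{q'^2-2qq''}{q'^2}.
\end{equation}
Thus $q$ is a polynomial of degree at most two with non-negative discriminant, hence a product of two real affine functions. By analyticity, $hq'=4xq$ on all of $M^\circ$. A zero of $q'$ on $M^\circ$ would be a double root $x_1$ of $q$. Then $h=2x(x-x_1)$ would vanish there, which is impossible. So we may assume $q,q'>0$ on $M^\circ$.

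Let $\mc J\subset(0,\infty)$ be the maximal interval containing $x(M^\circ)$ on which $q,q'>0$. Over a compact subinterval of $\mc J$, a flow line of $\partial_x$ has finite length and $h$ is bounded below. By completeness, every flow line therefore covers $\mc J$. If $\sup\mc J$ were finite, it would be a zero of $q'$ but not of $q$, and $h$ would be unbounded on a curve of finite length. Hence $\mc J$ is unbounded, and the two factors of $q$, taken positive on $\mc J$, have non-negative slopes. Let $r$ be the largest root and rescale the factors.
\end{proof}

Let $V=\Span\{JZ,KZ\}$. If $c<\infty$, then by \eqref{eq:T} the eigenvalues of $T|_H$ are $\pm x/q'$. We denote the eigenspaces by $H_\pm$; they are preserved by $I$ and interchanged by $J$. If $c=\infty$, then $T|_H=0$ and we set $H_+=H$, $H_-=0$. The geometry induced on $P$ is of the following kind.

\begin{mydef}
An \emph{$(r,c)$-structure} on a manifold $P^{4n-1}$ consists of a splitting $TP=\R Z\oplus V\oplus H_+\oplus H_-$ and the following tensors, each extended by zero to the other summands:
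\begin{enumerate}[(i)]
\item the one-form $\theta$ dual to $Z$, and a local complex coframe $\sigma$ of the plane field $V$;
\item Hermitian structures $(g_\pm,\omega_\pm)$ on $H_\pm$, and a local complex two-form $\Omega$ on $H_+\oplus H_-$ such that $(\omega_++\omega_-,\operatorname{Re}\Omega,\operatorname{Im}\Omega)$ is hyper-Hermitian for $g_++g_-$.
\end{enumerate}
We require that $H_\pm$ be $\Omega$-isotropic if $c<\infty$, and that $H_-=0$ if $c=\infty$. With $\omega_0=\frac i2\sigma\wedge\bar\sigma$, we further require a local real one-form $\eta$ such that, for all $x$,
\begin{equation}\label{eq:structure}
x\,\d\theta+\d\eta=(xq'-2q)\omega_0+\ell_+\omega_++\ell_-\omega_-,\qquad\d\sigma+2i\eta\wedge\sigma=\Omega.
\end{equation}
The local data are defined up to $(\sigma,\Omega,\eta)\mapsto(e^{-2if}\sigma,e^{-2if}\Omega,\eta+\d f)$.
\end{mydef}

Note that both sides of the first equation are affine in $x$.

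\begin{prop}\label{prop:normal}
The level set $P$ carries an $(r,c)$-structure such that
\begin{equation}\label{eq:normal}
g=\frac{\d x^2}h+h\,\theta^2+xq'\abs\sigma^2+\ell_+g_++\ell_-g_-,\qquad h=\frac{4xq}{q'}.
\end{equation}
Conversely, for any $(r,c)$-structure this metric is quaternionic K\"ahler, and $Z$ is an isoparametric Killing field with $\abs\mu=x$.
\end{prop}
\begin{proof}
Let $S=\Hess x$. By \eqref{eq:hess} and \eqref{eq:T}, it acts on $\R Z$, $V$, $H_\pm$ as the scalar $h(\log f)'$, where $f^2=h$, $xq'$, $\ell_\pm$, respectively.

We claim that these summands are parallel along the flow lines. This is clear for $\R Z$, $V$ and $H$, because $v/\abs v$ and $I$ are parallel. On $H$, \eqref{eq:mu} gives $R(\cdot,Z)Z=S^2-\frac12h'S$. Since $R$ is $I$-invariant, $R(\cdot,v)v$ is given by the same expression there. The Riccati equation $\nabla_vS=\frac12\Hess h-S^2-R(\cdot,v)v$ now yields $\nabla_vS=h'S-2S^2$ on $H$. This commutes with $S$, so the eigenspaces $H_\pm$ are parallel too.

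Consequently, a flow-invariant section of one of the summands is $f$ times a parallel one. Choose $J$ and $K$ parallel along the flow lines. Then $g$ has the form \eqref{eq:normal} with tensors independent of $x$. Moreover, by Lemma~\ref{lem:basic}, $\alpha_2+i\alpha_3=2\sqrt q\,\sigma$, and
\begin{equation}\label{eq:forms}
\begin{aligned}
\omega_1&=\d x\wedge\theta+xq'\omega_0+\ell_+\omega_++\ell_-\omega_-,\\
\omega_2+i\omega_3&=\frac{q'}{2\sqrt q}(\d x+ih\theta)\wedge\sigma+\sqrt q\,\Omega.
\end{aligned}
\end{equation}
As $\alpha_1(\partial_x)=0$, contracting \eqref{eq:conn} with $\partial_x$ gives $\alpha_1=2(x\theta+\eta)$ with $\eta$ independent of $x$. The remaining components of the curvature equations \eqref{eq:conn} are exactly \eqref{eq:structure}.

Conversely, define $\alpha_a$ and $\omega_a$ by these formulas. Then \eqref{eq:structure} implies the curvature equations, so $g$ is quaternionic K\"ahler. In a gauge with $\eta(Z)=0$, \eqref{eq:structure} shows that $Z$ preserves $\theta$, $\eta$ and $\sigma$, hence the $\omega_a$ and $g$. Finally, $xI$ solves the first equation of \eqref{eq:mu}.
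\end{proof}

\subsection{Killing fields without zeros}

Suppose that $r=0$. Then $h\leq4x^2$, so $\log x$ has bounded gradient on $M^\circ$. Hence $x$ cannot reach zero in finite distance, and $M=M^\circ$. The level sets of $x$ are closed, so $\theta^2+\abs\sigma^2+g_++g_-$ is a complete metric on $P$. Conversely, if this metric is complete then so is \eqref{eq:normal}, because $\int\d x/\sqrt h$ diverges at both ends.

\begin{prop}\label{prop:cmap}
If $M$ is simply connected, $r=0$ and $c<\infty$, then $M$ is a $c$-map space over a complete PSK manifold, with $\rho=1/x$.
\end{prop}
\begin{proof}
With $\varpi\coloneqq\omega_+-\omega_0$, the structure equations are
\begin{equation}\label{eq:r0}
\d\eta=\omega_-,\qquad\d\theta=\varpi+c\,\omega_-,\qquad\d\sigma+2i\eta\wedge\sigma=\Omega.
\end{equation}
Thus $\omega_-$ and $\varpi$ are closed, and their kernels $\R Z\oplus V\oplus H_+$ and $\R Z\oplus H_-$ are integrable. A local quotient of $P$ by $Z$ is therefore a product of symplectic manifolds $(U,\varpi)\times(B,\omega_-)$, with $TU=V\oplus H_+$ and $TB=H_-$. A priori, the complex structure on each factor depends on the point of the other.

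Choose a gauge in which $\eta$ is pulled back from $B$. Then $\sigma$ descends to a family of one-forms on $U$, parametrized by $b\in B$. Since $\Omega$ vanishes on $TU$, these forms are closed. For a vector field $Y$ on $B$, \eqref{eq:r0} gives
\begin{equation}\label{eq:D}
D_Y\sigma\coloneqq\partial_Y\sigma+2i\eta(Y)\sigma=\iota_Y\Omega=\sum_j\varphi^j(Y)\psi_j,
\end{equation}
where $\varphi^j$ and $\psi_j$ are unitary coframes of $H_-$ and $H_+$ with $\Omega=\sum\varphi^j\wedge\psi_j$. The forms $D_Y\sigma$, and all their further derivatives along $B$, are again closed on $U$.

\emph{Step 1: the complex structure of $H_-$ descends to $B$.} Fix $b$ and let $W=(T_bB,\omega_-)$. By \eqref{eq:D}, $\Psi=\sum\varphi^j\otimes\psi_j$ is a closed one-form on $U$ with values in the fixed vector space $W^*_\C$. At each point it has kernel $V$, and it maps $H_+$ complex linearly and isometrically onto $\Span_\C\{\varphi^j\}$. This is a Lagrangian subspace, and it determines the complex structure of $H_-$ at that point. We must show that it is constant on $U$. It is constant along $V$, because $\d\Psi=0$ and $\Psi|_V=0$ imply that flows along $V$ preserve $\Psi$.

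Since $\sigma$ is closed on $U$, the distribution $\R Z\oplus H_+$ on $P$ is integrable. Let $\Lambda$ be the universal covering of one of its leaves. It is complete because $P$ is. The identification of $H_-$ with $W$, and the gauge in which $\eta$ vanishes on the leaf, continue uniquely along $\Lambda$. So $\Psi$ is defined on all of $\Lambda$, and has a primitive $\Lambda\to W_\C^*$ whose differential has kernel $\R Z$. As $Z$ is Killing, Lemma~\ref{lem:quot} shows that the space of its orbits in $\Lambda$ is a complete manifold. The primitive immerses it isometrically as a complex Lagrangian submanifold. By Theorem~\ref{thm:Lu} its tangent spaces are constant. These are the images of $\Psi$, which proves the claim.

\emph{Step 2: $U$ has a linear structure.} Let $\ip\cdot\cdot$ be the Hermitian form defined by $\varpi$ on complex one-forms on $U$; it does not depend on $b$. For fixed $\zeta\in U$, \eqref{eq:D} shows that $b\mapsto[\sigma]\in\mathbb P(T^*_\zeta U\otimes\C)$ is an immersion with complex linear differential. So $B$ is a complex manifold, with K\"ahler metric $g_-=\sum g_{j\bar k}\d z^j\d\bar z^k$. Couple $D$ to its Levi-Civita connection, and put $\sigma_j=D_j\sigma$ and $\sigma_{jk}=D_k\sigma_j$. Using \eqref{eq:D} and $\d\eta=\omega_-$, we find
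\begin{equation}\label{eq:VHS}
D_{\bar k}\sigma=0,\qquad D_{\bar k}\sigma_j=g_{j\bar k}\sigma,\qquad\ip\sigma\sigma=-1,\qquad\ip{\sigma_j}{\sigma_k}=g_{j\bar k}.
\end{equation}
The closed forms $\sigma,\sigma_j,\bar\sigma,\bar\sigma_j$ are a coframe of $U$, and these four groups are mutually orthogonal. Differentiating these relations shows that $\sigma_{jk}$ is orthogonal to $\sigma$, $\sigma_l$ and $\bar\sigma$. Hence
\begin{equation}\label{eq:C}
\sigma_{jk}=\sum_lC^l_{jk}\bar\sigma_l
\end{equation}
for certain functions $C^l_{jk}$ on $U\times B$.

Fix $b$, and use primitives of $\sigma$ and the $\sigma_j$ as complex coordinates on $U$. Since $\sigma_{jk}$ is closed, $\sum_l\d C^l_{jk}\wedge\bar\sigma_l=0$ on $U$, so the $C^l_{jk}$ are antiholomorphic. Next, applying $D_{\bar m}$ to $\ip{\sigma_{jk}}{\sigma_l}=0$ gives
\begin{equation*}
\ip{\sigma_{jk}}{\sigma_{lm}}=-\ip{D_{\bar m}\sigma_{jk}}{\sigma_l}=-\ip{g_{j\bar m}\sigma_k+[D_{\bar m},D_k]\sigma_j}{\sigma_l}.
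\end{equation*}
The right-hand side involves only the metric and the curvature of $B$. So the norm of the tensor $C$ is constant on $U$. An antiholomorphic vector-valued function of constant norm is constant, hence $C$ depends on $b$ alone.

By \eqref{eq:VHS} and \eqref{eq:C}, the coframe now satisfies a linear system along $B$ whose coefficients are constant on $U$. Its span over $\C$ is therefore independent of $b$. This span is the complexification of a $2n$-dimensional space $E$ of closed real one-forms, in terms of which $\varpi$ has constant coefficients.

\emph{Step 3: globalization.} The spaces $E$ form a local system on the simply connected manifold $P$. So they extend to a space $E$ of closed one-forms on $P$, whose primitives define a map $P\to E^*$. The map $[\sigma]\colon P\to\mathbb P(E_\C)$ has differential with kernel $\ker\omega_-$, and by Step 1 the metric is bundle-like for this foliation. By Lemma~\ref{lem:quot}, the leaf space $\bar M$ is a complete, simply connected manifold. By \eqref{eq:D} and \eqref{eq:VHS}, its immersion into $\mathbb P(E_\C)$ is a PSK structure with metric $g_-$.

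Now apply Lemma~\ref{lem:quot} to $P\to\bar M\times E^*$, whose differential has kernel $\R Z$. The orbit space of $Z$ is complete, and maps by a local isometry to $\bar M\times E^*$ with the metric $g_{\bar M}+\abs\sigma^2+\sum\abs{\psi_j}^2$. This map is a covering, hence a diffeomorphism. As $\iota_Z\d\theta=0$, all orbits have the same period. So $P$ is a principal bundle with connection $\theta$ and curvature $\varpi+c\,\omega_{\bar M}$. Substituting $x=1/\rho$ in \eqref{eq:normal} gives \eqref{eq:FS}.
\end{proof}

\subsection{Killing fields with zeros}

Now let $r\neq0$ and let $M$ be simply connected.

\begin{lem}\label{lem:tube}
The set $\Sigma=M\setminus M^\circ$ is the zero set of $Z$. Its normal exponential map $N\to M$ is a diffeomorphism, which identifies $P$ with the unit sphere bundle of $N$. The vertical space of this bundle is the sum of those of $\R Z,V,H_+,H_-$ whose coefficient in \eqref{eq:normal} vanishes at $x_0$. The horizontal space is the sum of the others.
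\end{lem}
\begin{proof}
The function $h(x)$ has a simple zero at $x_0$. By continuity, $\Sigma=\{x=x_0\}=\{Z=0\}$, so $\Sigma$ is totally geodesic. Let $t=\int_{x_0}^x\d x/\sqrt h$; then $x$ is a smooth function of $t^2$ with non-zero derivative at $0$. Since $\abs{\nabla t}=1$ on $M^\circ$ and every flow line issues from $\Sigma$, the function $t$ is the distance to $\Sigma$. The flow lines are therefore exactly the normal geodesics, which proves the claim on the exponential map.

A tangent vector to the sphere bundle defines a flow-invariant Jacobi field $\xi=\sum f_i(t)\xi_i$. Here the $\xi_i$ are parallel sections of the four summands and the $f_i^2$ are their coefficients. The vector is vertical if and only if $\xi(0)=0$, and horizontal if and only if $\dot\xi(0)=0$. For each $i$, exactly one of $f_i(0)$ and $\dot f_i(0)$ vanishes.
\end{proof}

In particular, $\Sigma$ is complete and simply connected. The metric $g$ is determined by $r$, $c$, the bundle $N\to\Sigma$ with its metrics and connection, and the limits of the four summands at $t=0$.

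\begin{prop}\label{prop:bolt}
Let $r>0$. If $c=\infty$, then $M=\HH H^n$. If $c<\infty$, then $\Sigma$ is the complex space form of complex dimension $n$ and holomorphic sectional curvature $\kappa=4(rc-1)$, and $M$ is determined by $\kappa$. Such a manifold $M_\kappa$ exists if and only if $\kappa\leq0$ or $4/\kappa\in\mathbb N$.
\end{prop}
\begin{proof}
If $c=\infty$, all coefficients vanish at $x=r$, so $\Sigma$ is a point. We have $x=r\cosh^2(t/\sqrt2)$, and \eqref{eq:normal} is the metric of $\HH H^n$ in polar coordinates.

Let $c<\infty$. Along $\Sigma$ the section $\mu=rI$ is parallel. For a unit normal $e$, Lemma~\ref{lem:tube} gives $T\Sigma=\Span\{Je,Ke\}\oplus H_-=JN$. So $\Sigma$ is K\"ahler, and every complex tangent line is of the form $\Span\{Je,Ke\}$. Its sectional curvature equals that of $\Span\{e,Ie\}$. The surfaces tangent to $v$ and $Z$ are totally geodesic, with curvature $-\frac12h''$. Hence $\kappa=-\frac12h''(r)=4(rc-1)$.

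By \eqref{eq:conn}, the line bundle $L=\Span\{J,K\}$ over $\Sigma$ has a connection form $\alpha$ with $\d\alpha=2\omega_\Sigma$. This determines $L$, and for $\kappa>0$ it forces $4/\kappa\in\mathbb N$. The parallel map $L\otimes T\Sigma\to N$ then determines $N$ and the four summands. Rescaling $Z$ changes $r$ but not $rc$, so $M$ depends only on $\kappa$.

For existence, we work on the fiber product of the circle bundle of $L$ and the unitary frame bundle of $\Sigma$. Let $\varphi^0,\dots,\varphi^{n-1}$ be the tautological forms and $\gamma^a_b$ the connection forms. With $j$ running from $1$ to $n-1$,
\begin{equation*}
\d\varphi^a=-\sum_b\gamma^a_b\wedge\varphi^b,\qquad\d\gamma^0_0=\sum_j\gamma^0_j\wedge\bar\gamma^0_j+\frac\kappa4\Big(2\varphi^0\wedge\bar\varphi^0+\sum_j\varphi^j\wedge\bar\varphi^j\Big).
\end{equation*}
Take $\varphi^j$ and $\psi_j=\gamma^0_j/\sqrt r$ as unitary coframes of $H_-$ and $H_+$, and put
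\begin{equation*}
\sigma=\frac{\varphi^0}{\sqrt r},\qquad\eta=\frac{\gamma^0_0}{2i},\qquad\theta=\frac{\alpha-2\eta}{2r},\qquad\Omega=\sum_j\varphi^j\wedge\psi_j.
\end{equation*}
Then $\d\sigma+2i\eta\wedge\sigma=\Omega$, $\d\eta=-r\omega_+-\frac\kappa4(2r\omega_0+\omega_-)$ and $r\,\d\theta+\d\eta=r\omega_0+\omega_-$. This is \eqref{eq:structure} at $x=0$ and $x=r$, hence for all $x$. We obtain an $(r,c)$-structure on the unit sphere bundle of $N=T\Sigma\otimes_\C L^{-1}$, whose fibers have the round metric $(2r\theta)^2+rg_+$.

The functions $h/4r^2$ and $\ell_+/r$ are smooth in $t^2$ and equal $t^2+O(t^4)$, while $xq'/r$ and $\ell_-$ equal $1+O(t^2)$. The tensors $t\,\d t$, $t^2\theta$ and $t^2\abs\sigma^2$ are smooth on $N$. So \eqref{eq:normal} extends smoothly over the zero section, and its parallel four-form extends with it. The metric is complete, because the projection to $\Sigma$ does not increase distances, and $t$ has unit gradient and is proper on the fibers.
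\end{proof}

\begin{mydef}
A \emph{Pedersen datum} with parameter $\beta\in[0,1]$ consists of:
\begin{enumerate}[(i)]
\item a complete quaternionic K\"ahler manifold $\Sigma^{4n-4}$ satisfying \eqref{eq:conn};
\item a Euclidean vector bundle $N\to\Sigma$ of rank four with a metric connection, a parallel action of $Q$ making it a quaternionic line bundle, and a parallel orthogonal complex structure $\mathsf j$ commuting with $Q$.
\end{enumerate}
The curvature of $N$ is then $\sum\omega_aI_a+F\mathsf j$ for a closed two-form $F$. We require that $F=0$ if $\beta=0$, and otherwise that $F=\beta g_\Sigma(\tilde I\cdot,\cdot)$ for an orthogonal almost complex structure $\tilde I$ commuting with $Q$.
\end{mydef}

\begin{prop}\label{prop:nut}
Let $r<0$. Then $(\Sigma,N)$ is a Pedersen datum with $\beta=1/(1-2cr)$, and it determines $M$. Conversely, every Pedersen datum defines a complete quaternionic K\"ahler metric \eqref{eq:normal} on $N$.
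\end{prop}
\begin{proof}
Set $m=\frac12h'(0)=2q(0)/q'(0)$. Then $m\ell'_\pm=(1\pm\beta)\ell_\pm(0)$. With $\omega^\Sigma_\pm=\ell_\pm(0)\omega_\pm$, the first equation of \eqref{eq:structure} is equivalent to
\begin{equation}\label{eq:nut}
\d\eta=\omega_+^\Sigma+\omega_-^\Sigma-2q(0)\omega_0,\qquad m\,\d\theta=\d\eta+\beta(\omega^\Sigma_+-\omega^\Sigma_-).
\end{equation}

We first compute on the sphere bundle of any $N$ as in (ii). Let $e$ be the tautological section and choose the frame of $Q$ so that $Ie=\mathsf je$. Write $\nabla e=\sum a_bI_be$, and let $\alpha_a$, $\omega_a$ denote the forms of $\Sigma$ in this frame. Differentiating $Ie=\mathsf je$ and $a_1=g(\nabla e,\mathsf je)$ gives
\begin{equation}\label{eq:sphere}
\alpha_2=2a_2,\qquad\alpha_3=2a_3,\qquad\d a_1=\omega_1+F-2a_2\wedge a_3.
\end{equation}

Now let $M$ be given. By Lemma~\ref{lem:tube}, $N=\HH e$ and $T\Sigma=H_+\oplus H_-$ for every unit normal $e$. So $\Sigma$ is a totally geodesic quaternionic submanifold. Along $\Sigma$, the endomorphism $\nabla Z=A$ is parallel and commutes with $Q$. Also $Ae=\lim Z/t=mIe$, where $I$ is the limit along the normal geodesic. Hence $\mathsf j=A/m$ is as in (ii), and $a_1=m\theta$. Comparing \eqref{eq:nut} and \eqref{eq:sphere} on horizontal vectors gives $F=\beta(\omega^\Sigma_+-\omega^\Sigma_-)$. This is the required form, with $\tilde I=\pm I$ on $H_\pm$. For $\beta>0$ we recover $H_\pm=\ker(\tilde I\mp I)$ from the datum, and for $\beta=0$ we have $H_+=T\Sigma$. So the datum determines $M$.

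Conversely, given a datum, define $H_\pm$ in this way and set
\begin{equation*}
\theta=\frac{a_1}m,\quad\eta=\frac{\alpha_1}2,\quad\sigma=\frac{a_2+ia_3}{\sqrt{q(0)}},\quad g_\pm=\frac{g_\Sigma|_{H_\pm}}{\ell_\pm(0)},\quad\Omega=\frac{\omega_2+i\omega_3}{\sqrt{q(0)}}.
\end{equation*}
Then \eqref{eq:structure} follows from \eqref{eq:sphere} and from \eqref{eq:conn} for $\Sigma$. The horizontal part of \eqref{eq:normal} is $g_\Sigma+\frac xm\big(g_\Sigma-\beta g_\Sigma(\tilde II\cdot,\cdot)\big)$. It is smooth on $N$, since $t^2I$ is quadratic on the fibers. The vertical part is smooth because $h/m^2$ and $xq'/q(0)$ equal $t^2+O(t^4)$, and $t\,\d t$ and $t^2a_1$ are smooth. Completeness follows as before.
\end{proof}

We call these manifolds \emph{Pedersen bundles}, since their fibers carry the $U(2)$-invariant metrics of \cite{Ped}. For $\beta=0$ they are among the metrics constructed by Swann \cite{Swa}.

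\subsection{The classification}

\begin{thm}\label{thm:class}
A complete, simply connected quaternionic K\"ahler manifold of negative scalar curvature and dimension $4n\geq8$ admits an isoparametric Killing field if and only if, up to scale, it is one of the following:
\begin{enumerate}[(i)]
\item a $c$-map space, $c\geq0$, over a complete PSK manifold;
\item a manifold $\R_{>0}\times P$ with the metric $\frac{\d x^2}{2x^2}+2x^2\sum_{a=1}^3\theta_a^2+x\,g_H$, where $\sum\theta_a^2+g_H$ is a complete metric on $P$ and the $\d\theta_a$ are the K\"ahler forms of a transverse hyper-K\"ahler metric $g_H$ of rank $4n-4$;
\item a Pedersen bundle;
\item one of the manifolds $M_\kappa$, or $\HH H^n$.
\end{enumerate}
If the Killing field has no zeros, we are in case (ii) when $\abs Z^2\equiv2\abs\mu^2$, and in case (i) otherwise.
\end{thm}
\begin{proof}
By Propositions~\ref{prop:cmap}, \ref{prop:bolt} and \ref{prop:nut}, only the case $r=0$, $c=\infty$ remains. There $h=2x^2$, and \eqref{eq:structure} gives $\d\eta=0$. In a global gauge with $\eta=0$, we get $\d\theta=\omega_+$ and $\d\sigma=\Omega$. This is (ii), with $\theta_1=\theta$ and $\theta_2+i\theta_3=\sigma$. The converse in this case follows from Proposition~\ref{prop:normal}.

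For the converse in (i), the data of Section~\ref{subsec:cmap} satisfy \eqref{eq:r0}, with $\eta$ given by the connection of the tautological bundle. The manifold $P$ is complete if $\bar M$ is, since over a small ball in $\bar M$ its metric is uniformly equivalent to the product with a left-invariant metric on a Heisenberg group.
\end{proof}

The metrics in (ii) appear, for torus bundles over hyper-K\"ahler manifolds, in \cite{GLPS,Fow}. The $M_\kappa$ are analogues of Calabi's hyper-K\"ahler metric on $T^*\C P^n$; related metrics were obtained by the quotient construction in \cite{Gal}.

\begin{cor}\label{cor:cohom}
Let $M$ be complete and simply connected. Suppose that a connected group $G$ of isometries acts with cohomogeneity one and preserves a non-zero Killing field. Then $M$ is an Alekseevsky space, the one-loop deformation of an Alekseevsky space, a Pedersen bundle over an Alekseevsky space, or one of the $M_\kappa$.
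\end{cor}
\begin{proof}
The functions $h$ and $x^2$ are $G$-invariant, so the Killing field is isoparametric. The group $G$ acts transitively on $P$ and preserves all the structures above. We use the theorem of B\"ohm and Lafuente \cite{BL} that a homogeneous quaternionic K\"ahler manifold of negative scalar curvature is an Alekseevsky space.

In case (i), $G$ acts on $E$, and transitively on $\bar M$ by PSK automorphisms. The undeformed $c$-map space is then homogeneous \cite[\S3.2]{CST}. In case (ii), the transverse metric is locally homogeneous and Ricci-flat, hence flat \cite{AK,Spi}. Then $P$ is locally the quaternionic Heisenberg group, and $M=\HH H^n$. In case (iii), $G$ is transitive on $\Sigma$.
\end{proof}

\section{Arbitrary Killing fields}\label{sec:gap}

We now drop the isoparametric condition. The manifold $M$ is still complete.

\subsection{A maximum principle along quaternionic lines}

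\begin{lem}\label{lem:comparison}
Let $p,p'\in M$ and $s=\sqrt{1+d(p,\cdot)^2}$. Near $p'$ there is a smooth function $\tilde s\geq s$ such that, at $p'$, we have $\tilde s=s$, $\abs{\nabla\tilde s}\leq1$ and $\Delta_X\tilde s\leq11$ for every unit vector $X$.
\end{lem}
\begin{proof}
For $p'=p$ take $\tilde s=s$. Otherwise let $d=d(p,p')$, and let $p''$ be the midpoint of a minimizing geodesic. The function $\tilde d=d/2+d(p'',\cdot)$ is smooth near $p'$ and supports $d(p,\cdot)$ from above. Transport the vectors $I_aX$ parallel along the geodesic, and cut them off linearly over its last segment of length $l=\min(1,d/2)$. Parallel transport preserves quaternionic lines, so the index lemma and \eqref{eq:curv} give $\Delta_X\tilde d\leq4/l+2l$. For $\tilde s=(1+\tilde d^2)^{1/2}$ we obtain $\Delta_X\tilde s\leq1+\frac ds(4/l+2l)\leq11$.
\end{proof}

Where $\mu\neq0$, define $u\coloneqq h/x^2$. Where also $Z\neq0$, let $e=v/\abs v$ and $\mc L=\Delta_e$, and write $\nabla^\HH f$ for the component of $\nabla f$ in $\HH Z$. Then $\mc L(\chi\circ f)=\chi'\mc Lf+\chi''\abs{\nabla^\HH f}^2$. The next lemma shows that $u$ satisfies an equation from which $T$ and the curvature have disappeared.

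\begin{lem}
We have $\nabla\log x=\sqrt u\,e$, $\mc L\log x=4+u$ and
\begin{equation}\label{eq:u}
\mc Lu=2(u-2)(u-4)+\frac{4(u-2)}{\sqrt u}\,\partial_eu+\frac2u\abs{\nabla u}^2.
\end{equation}
Equivalently, $w=u^{-1/2}$ satisfies
\begin{equation}\label{eq:w}
w\,\mc Lw=-(1-2w^2)(1-4w^2)+4(1-2w^2)\partial_ew-4\abs{\nabla w}^2+3\abs{\nabla^\HH w}^2.
\end{equation}
\end{lem}
\begin{proof}
The formulas for $\log x$ follow from Lemma~\ref{lem:basic}, as does $\mc L(x^2)=(8+6u)x^2$. Inserting $h=ux^2$ into \eqref{eq:hess} gives $Te=x\big((u-1)e+\nabla u/(2\sqrt u)\big)$. Now compute $\mc Lh/x^2$ by the product rule and by \eqref{eq:traces}:
\begin{equation*}
\mc Lu+4\sqrt u\,\partial_eu+u(8+6u)=8+8\Big|(u-1)e+\frac{\nabla u}{2\sqrt u}\Big|^2+12u.
\end{equation*}
This is \eqref{eq:u}, and \eqref{eq:w} follows by the chain rule.
\end{proof}

\subsection{The gap theorem}

\begin{prop}\label{prop:local}
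Let $Z$ be a Killing field defined near the closed ball of radius $R\geq2$ about $p$. If $\mu\neq0$ and $u\geq2+\varepsilon$ on this ball, where $\varepsilon>0$, then
\begin{equation*}
\Big|\frac4{u(p)}-1\Big|\leq\frac{19(2+\varepsilon)}{\varepsilon(R-1)}.
\end{equation*}
\end{prop}
\begin{proof}
On the ball we have $0<w<1$ and $1-2w^2\geq\varepsilon/(2+\varepsilon)$. Let $\delta=1/(R-1)$. Then $w+\delta s$ attains its minimum at an interior point $p_-$, and $w-\delta s$ attains its maximum at an interior point $p_+$. Clearly $w(p_-)\leq w(p)\leq w(p_+)$.

By Lemma~\ref{lem:comparison}, at $p_-$ we have $\abs{\nabla w}\leq\delta$ and $\mc Lw\geq-11\delta$. So \eqref{eq:w} gives
\begin{equation}\label{eq:min}
(1-2w^2)(1-4w^2)\leq15\delta\quad\text{at }p_-.
\end{equation}
At $p_+$ we have $\abs{\nabla w}\leq\delta$ and $\mc Lw\leq11\delta$, so $(1-2w^2)(4w^2-1)\leq15\delta+4\delta^2\leq19\delta$. These two inequalities bound $4w(p)^2-1$ from below and from above.
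\end{proof}

\begin{thm}\label{thm:gap}
Let $M^{4n}$, $n\geq2$, be a complete quaternionic K\"ahler manifold of scalar curvature $-8n(n+2)$, and let $Z$ be a Killing field whose moment map $\mu$ has no zeros. Then $\abs Z^2\leq4\abs\mu^2$. If $\inf\abs Z^2/\abs\mu^2>2$, then $\abs Z^2=4\abs\mu^2$, and the universal covering of $M$ is the undeformed $c$-map space of a complete PSK manifold.
\end{thm}
\begin{proof}
Set $w=+\infty$ at the zeros of $Z$, and suppose that $w(p)<\frac12$ at some point. For every $\delta>0$, the function $w+\delta s$ attains its minimum on $M$ at a point $p_-$, with $w(p_-)\leq w(p)$. Then \eqref{eq:min} holds, and gives $\frac12(1-4w(p)^2)\leq15\delta$. This is false for small $\delta$. Hence $u\leq4$.

If $\inf u>2$, letting $R\to\infty$ in Proposition~\ref{prop:local} gives $u\equiv4$. So $Z$ is isoparametric with $q=x$, that is, $r=c=0$. Now apply Proposition~\ref{prop:cmap} to the universal covering.
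\end{proof}

\subsection{Ends of finite volume}

By an end we mean an unbounded component of the complement of a compact domain with smooth boundary.

\begin{thm}\label{thm:ends}
Let $\mc E$ be an end of finite volume of a complete quaternionic K\"ahler manifold $M^{4n}$, $n\geq2$, of scalar curvature $-8n(n+2)$. Let $Z$ be a Killing field on $\bar{\mc E}$ such that $\mu\neq0$ and $\abs Z^2\neq2\abs\mu^2$ everywhere.
\begin{enumerate}[(i)]
\item As $d=d(\cdot,\partial\mc E)\to\infty$, we have $\abs\mu\to0$ and $\abs Z^2/\abs\mu^2=4+O(1/d)$.
\item Let $\mc E_k\to\mc E$ be coverings, with points $p_k$ whose images go to infinity. If $(\mc E_k,p_k)$ converges in the smooth pointed sense, then the universal covering of the limit is the undeformed $c$-map space of a complete PSK manifold.
\end{enumerate}
\end{thm}
\begin{proof}
We first show that $x\to0$. By Lemma~\ref{lem:basic}, $\rho=1/x$ satisfies $\Delta\rho=-4n\rho$. Let $a=\min_{\partial\mc E}\rho$. The function $f=\max(a-\rho,0)$ is bounded and subharmonic, and vanishes on $\partial\mc E$. So $\int\chi^2\abs{\nabla f}^2\leq4\int f^2\abs{\nabla\chi}^2$ for every cut-off function $\chi$. As the volume is finite, it follows that $f=0$, that is, $\rho\geq a$.

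Let $p\in\mc E$. By Lemma~\ref{lem:comparison}, $\Delta(\rho+\frac a3\tilde s)\leq-4na+\frac{11}3na<0$ at any point of contact. So $\rho+\frac a3s$ has no interior minimum on the ball of radius $d(p)$ about $p$. Hence $\rho(p)\geq\frac a3d(p)$. Thus $x\to0$, and the sets $\{x\geq\epsilon\}\subset\bar{\mc E}$ are compact.

Next we show that $u\geq\frac83$ outside a compact set. Fix $0<x_1<\min_{\partial\mc E}x$. Let $p$ be a point with $x(p)<x_1$ and $\abs{u(p)-2}\leq2$, and put
\begin{equation*}
\tau=4+\log\frac x{x(p)},\qquad\psi(\tau)=2\log\tau-\frac\tau2,\qquad\Phi=\log\abs{u-2}-\psi(\tau).
\end{equation*}
The function $\psi$ is maximal at $\tau=4$, and tends to $-\infty$ as $\tau\to0$ and as $\tau\to\infty$. So $\Phi$ attains its minimum over $\{\tau>0,\ x\leq x_1\}$ at a point $p'$, and
\begin{equation}\label{eq:compare}
\abs{u(p)-2}\geq\abs{u(p')-2}.
\end{equation}
If $p$ is far enough out, then $\Phi>\log2-\psi(4)\geq\Phi(p)$ on the compact set $\{x=x_1\}$. Then $p'$ is an interior point.

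Suppose that $Z(p')\neq0$. At $p'$ we then have $\nabla u=\psi'(u-2)\sqrt u\,e$, and \eqref{eq:u} yields
\begin{align*}
0\leq\mc L\Phi&=2(u-4)+4\psi'(u-2)+2\psi'^2(u-2)-\psi'^2u-\psi'(4+u)-\psi''u\\
&=(u-4)(\psi'+1)(\psi'+2)-u\psi''.
\end{align*}
Since $(\psi'+1)(\psi'+2)>4/\tau^2$ and $\psi''=-2/\tau^2$, this forces $u(p')>\frac83$. Thus either $u(p')=0$ or $u(p')>\frac83$.

As $\mc E$ is connected, $u-2$ has a constant sign. If $u<2$, then $u(p')=0$, and \eqref{eq:compare} shows that $Z$ vanishes at all points far enough out. This contradicts $\mu\neq0$. So $u>2$, and \eqref{eq:compare} gives $u\geq\frac83$ outside a compact set. Proposition~\ref{prop:local} now proves (i).

For (ii), lift $Z$ to $\mc E_k$ and rescale it so that $x(p_k)=1$. By (i), $\abs{\nabla\log x}=\sqrt u$ tends to $2$ uniformly on balls of fixed radius. So the rescaled Killing fields are uniformly bounded on such balls, and a subsequence converges smoothly. The limit is a Killing field with $\mu\neq0$ and $u\equiv4$ on a complete quaternionic K\"ahler manifold, and Theorem~\ref{thm:gap} applies.
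\end{proof}

\begin{rem}
In the HK/QK correspondence, the hyper-K\"ahler manifold is recovered as a hyper-K\"ahler quotient of the Swann bundle, at a non-zero level of the moment map of the lift of $Z$ \cite{Hay,ACDM}. The squared length of this lift is a non-zero multiple of $\abs Z^2-2\abs\mu^2$. The two hypotheses on $Z$ in Theorem~\ref{thm:ends} are thus the non-degeneracy conditions of the correspondence.
\end{rem}

\section{Examples}\label{sec:ex}

\subsection{Sharpness}

On a $c$-map space, the generator of the principal action has
\begin{equation*}
\frac{\abs Z^2}{\abs\mu^2}=\frac{4(\rho+c)}{\rho+2c}.
\end{equation*}
For $c=0$ this attains the upper bound of Theorem~\ref{thm:gap}. For $c>0$ it takes all values in $(2,4)$, so the hypothesis $\inf u>2$ cannot be weakened to $u>2$. On a Pedersen bundle with $\beta=1$ we have $u=4(1-r/x)>4$ away from the zero section, so the hypothesis $\mu\neq0$ is needed as well. Finally, the metrics in Theorem~\ref{thm:class}(ii) with compact $P$ have an end of finite volume on which $u\equiv2$. So Theorem~\ref{thm:ends} fails without the condition $u\neq2$.

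\subsection{Pedersen bundles over \texorpdfstring{$c$}{c}-map spaces}

Pedersen data with $\beta>0$ are plentiful. Let $\Sigma$ be the simply connected undeformed $c$-map space of a complete, contractible PSK manifold. By \eqref{eq:r0}, the two-form
\begin{equation*}
\tilde\omega=\d(x\theta-\eta)=\d x\wedge\theta-x\,\omega_0+x\,\omega_+-\omega_-
\end{equation*}
is closed. By \eqref{eq:forms}, it corresponds to the almost complex structure $\tilde I$ which equals $I$ on $\Span\{v,Z\}\oplus H_+$ and $-I$ on $V\oplus H_-$. Since $J$ interchanges these subspaces, $\tilde I$ commutes with $Q$. As $\Sigma$ is contractible, we may twist the spinor bundle of $Q$ by a Hermitian line bundle of curvature $i\beta\tilde\omega$. This gives a Pedersen datum for every $\beta\in[0,1]$. Each such PSK manifold of complex dimension $k$ therefore defines a one-parameter family of complete quaternionic K\"ahler metrics in dimension $4k+8$.

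\subsection{Cohomogeneity one}

The one-loop deformations of Alekseevsky spaces admit actions as in Corollary~\ref{cor:cohom}, by \cite{CST}. So does each $M_\kappa$, because the holomorphic isometries of a complex space form are transitive on unitary frames. A Pedersen bundle admits such an action preserving its distinguished Killing field exactly when the automorphisms of the datum are transitive on the sphere bundle of $N$. This holds for all $\beta$ if $\Sigma=SU(n-1,2)/S(U(n-1)\times U(2))$ and $\tilde I$ is its K\"ahler structure. We have not determined whether other Alekseevsky spaces occur in this way for $\beta>0$.

\end{document}
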